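\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}

\def\re{\mathbb R}
\def\h{\mathbb H}
\def\eps{\varepsilon}
\def\qed{\hfill $\square$}
\DeclareMathOperator{\diver}{div}

\title{A Short Proof of the Halfspace Theorem\\
for $H=\frac{1}{2}$ Surfaces in ${\mathbb H}^2\times{\mathbb R}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
{\em We give an elementary proof of the vertical halfspace theorem of Nelli
and Sa Earp in $\h^2\times\re.$ Subtracting a small multiple of the distance
to the axis from the height of the entire rotational $H=\frac{1}{2}$ graph
increases its mean curvature outside a fixed cylinder. The theorem follows
from this fact and the classical maximum principle.}
\end{abstract}

\section{Introduction}

By the Halfspace Theorem of D. Hoffman and W. Meeks \cite{HM}, planes are the
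only properly immersed minimal surfaces of $\re^3$ that stay on one side of a
plane. B. Nelli and R. Sa Earp \cite{NS} found a counterpart for mean
curvature $H=\frac{1}{2}$ in $\h^2\times\re,$ in which the simply connected
rotational surface takes the place of the plane. The purpose of this note is
to give a simpler proof of their result, which we now state. Throughout,
surfaces are connected and have no boundary.

\begin{theo}\label{halfspace}
Denote by $S$ a simply connected rotational $H=\frac{1}{2}$ surface of
$\h^2\times\re.$ If a properly immersed $H=\frac{1}{2}$ surface $\Sigma$ lies
in the closed mean convex side of $S,$ then $\Sigma$ is a vertical translate
of $S.$
\end{theo}

The proof in \cite{NS} sweeps the region above $S$ with pieces of the non
embedded rotational $H=\frac{1}{2}$ annuli of \cite{ST}, in search of a first
contact with $\Sigma.$ It depends on the existence of this family, on the shape
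and the growth of its members, and on their behavior at both ends of the
parameter range.

In \cite{CH}, S. Cartier and L. Hauswirth extend the theorem to a family of
entire graphs obtained by deforming $S.$ In \cite{M}, L. Mazet extends it to all
entire $H=\frac{1}{2}$ graphs, by solving Dirichlet problems on annuli and
proving a uniqueness theorem on exterior domains. Related halfspace results are
derived from stochastic completeness and Hessian comparison by G. P. Bessa,
J. H. de Lira and A. A. Medeiros in \cite{BLM}.

We use none of these tools. Our barriers are the graphs
$$t=2\cosh\frac{\rho}{2}-\eps\rho,$$
where $\rho$ is the distance to the axis of $S,$ and all we need to know about
them comes from the sign of one derivative (Lemma \ref{barrier}).

Two ideas in the argument are borrowed. The first is to replace catenoids by
explicit surfaces that satisfy only a curvature inequality. T. Alex \cite{A}
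does so in Heisenberg space, and credits the idea to M. Bergner and to
R. Sa Earp and E. Toubiana. Y. Yang \cite{Y} also uses strict barriers, for
anisotropic minimal surfaces, and minimizes the height above them. The second
is to create a minimum by adding a small multiple of a proper function, as in
the Phragm\'en--Lindel\"of and Omori--Yau principles. What appears to be new is
that the plain perturbation $\eps\rho$ works for $S.$

The only analytic input is the following standard fact. We phrase it so that no
orientation of $\Sigma$ has to be chosen. The mean curvature of a graph is
always computed with respect to the upward normal, and $t$ is the coordinate
on $\re.$

\vspace{.5cm}

{\bf Maximum Principle.} {\em Let $\Sigma$ be a surface immersed in
$\h^2\times\re$ with $|H|\leq\frac{1}{2},$ let $p\in\Sigma$ project to
$x\in\h^2,$ and let $v$ be a smooth function near $x.$ Assume that the
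restriction of $t-v$ to $\Sigma$ has a local minimum at $p.$
\begin{itemize}
\item[(a)] The graph of $v$ has mean curvature at most $\frac{1}{2}$ over $x.$
\item[(b)] If the graph of $v$ has constant mean curvature $\frac{1}{2},$ then
$t-v$ is constant on a neighborhood of $p$ in $\Sigma.$
\end{itemize}}

\vspace{.2cm}

Indeed, $dt=dv$ on $T_p\Sigma,$ so this plane is not vertical and a
neighborhood of $p$ in $\Sigma$ is the graph of a function $z.$ This graph has
mean curvature at most $\frac{1}{2},$ and $z-v$ has a local minimum at $x.$
Thus $\nabla z=\nabla v$ and $\nabla^2z\geq\nabla^2v$ at $x,$ and (a) follows
from the ellipticity of the mean curvature operator. In case (b), subtracting
the two mean curvature equations gives $L(z-v)\leq0,$ where $L$ is a linear,
locally uniformly elliptic operator with locally bounded coefficients and no
zero order term. By Hopf's theorem \cite[Theorem 3.5]{GT}, such a function is
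constant near a local minimum.

\section{The Vertical Halfspace Theorem}

Write the metric of $\h^2$ in polar coordinates as
$d\rho^2+\sinh^2\!\rho\,d\theta^2.$ For $\rho>0,$ the mean curvature $H_v$ of a
rotational graph $t=v(\rho)$ is given by
\begin{equation}\label{graph}
2H_v=\diver\left(\frac{\nabla v}{\sqrt{1+|\nabla v|^2}}\right)
=\frac{v''}{(1+v'^2)^{3/2}}+\frac{v'\coth\rho}{(1+v'^2)^{1/2}}.
\end{equation}

Up to an isometry of $\h^2\times\re,$ the surface $S$ is the entire graph of
the smooth function
$$u=2\cosh\frac{\rho}{2},$$
and its closed mean convex side is $\{t\geq u\}.$ Set
$s=\sinh\frac{\rho}{2}$ and $c=\cosh\frac{\rho}{2}.$ Then $u'=s,$
$u''=\frac{c}{2}$ and $\coth\rho=\frac{c^2+s^2}{2sc},$ so that (\ref{graph})
does give $2H_u=\frac{1+c^2+s^2}{2c^2}=1.$

\begin{lemma}\label{barrier}
For $0<\eps\leq1,$ the graph of $u-\eps\rho$ has mean curvature strictly
greater than $\frac{1}{2}$ over $\{\rho\geq4\}.$
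\end{lemma}

{\bf Proof.} Fix $\rho\geq4,$ so that $s>3$ and $\coth\rho<\frac{6}{5}.$ The
function $u-\eps\rho$ has first derivative $s-\eps$ and second derivative
$\frac{c}{2}.$ By (\ref{graph}), $2H_{u-\eps\rho}=F(s-\eps),$ where
$$F(w)=\frac{c}{2(1+w^2)^{3/2}}+\frac{w\coth\rho}{(1+w^2)^{1/2}}.$$
For $s-1\leq w\leq s$ we have $2<w<c,$ hence
$1+w^2<\frac{5}{4}w^2<\frac{5}{4}cw,$ and
$$F'(w)=\frac{(1+w^2)\coth\rho-\frac{3}{2}cw}{(1+w^2)^{5/2}}<0.$$
Therefore $F(s-\eps)>F(s)=2H_u=1.$ \qed

\vspace{.5cm}

{\bf Proof of Theorem \ref{halfspace}.} Let $f\geq0$ be the restriction of
$t-u$ to $\Sigma.$ We show that $f$ attains its infimum.

As the immersion is proper, a closed subset of $\Sigma$ on which $f$ and $\rho$
are both bounded is compact. Hence, for $0<\eps\leq1,$ the function
$$f+\eps\rho=t-(u-\eps\rho)$$
attains its minimum on $\Sigma$ at some point $p_\eps.$ By Lemma \ref{barrier}
and part (a) of the Maximum Principle, $\rho(p_\eps)<4.$

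In particular, the set $\{p\in\Sigma:\rho(p)\leq4\}$ is not empty. By
properness again, $f$ attains a minimum $m$ on this set. For every
$q\in\Sigma,$
$$m\ \leq\ f(p_\eps)+\eps\rho(p_\eps)\ \leq\ f(q)+\eps\rho(q).$$
Letting $\eps\to0,$ we get $m\leq f(q).$ So $m$ is the minimum of $f$ on the
whole of $\Sigma.$

The non empty closed set $\{f=m\}$ is open, by part (b) of the Maximum
Principle with $v=u.$ Thus $f\equiv m,$ that is, $\Sigma$ is immersed in the
graph of $u+m.$ A proper local diffeomorphism is a covering, and this graph is
simply connected, so $\Sigma$ coincides with it. \qed

\vspace{.5cm}

{\bf Remark.} The proof never uses that the mean curvature of $\Sigma$ is
constant. Theorem \ref{halfspace} therefore holds for every properly immersed
surface $\Sigma$ with $|H|\leq\frac{1}{2}.$

\end{document}
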